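\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Closed surfaces of dual parallelograms]{The Voronoi conjecture and closed surfaces of dual parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garber, Gavrilyuk and Magazinov proved the Voronoi conjecture under a homological condition on the surface left from the boundary of a parallelohedron when all its non-primitive faces of codimension 2 are deleted. We show that such a face can be kept unless it is linked to one whose dual parallelogram lies both in two prisms with different directions and on a closed surface of parallelograms inside a dual 5-cell. In particular, the conjecture holds in every dimension if no dual 5-cell contains a closed surface of parallelograms, and it holds if the blue Venkov graph is a forest. On the way we prove that, for an arbitrary parallelohedron, the star of every face of codimension 4 has a canonical scaling.
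\end{abstract}

\maketitle

\section{The Voronoi conjecture}

\begin{defin}
A \emph{parallelohedron} is a convex $d$-polytope whose translates tile $\R^d$. It is \emph{irreducible} if it is not a direct sum of two polytopes of smaller dimensions.
\end{defin}

By theorems of Minkowski \cite{Min}, Venkov \cite{Ven} and McMullen \cite{McM}, we may assume that $P=-P$ and that the tiles $P_\lambda=P+\lambda$, with $\lambda$ in a lattice $\Lambda$, form a face-to-face tiling $\T$.

\begin{con}[G.~Voronoi, \cite{Vor}]
Every parallelohedron is an affine image of the Dirichlet--Voronoi polytope of a lattice.
\end{con}

\begin{defin}
If $F$ is a face of $\T$ of codimension $k$, the set $D(F)=\{\lambda: F\subset P_\lambda\}$ is its \emph{dual $k$-cell}.
\end{defin}

We name a dual cell after its convex hull. A dual 2-cell is a triangle or a parallelogram, and the corresponding face is called \emph{primitive} or \emph{non-primitive} respectively. Delone \cite{Del} showed that a dual 3-cell is a tetrahedron, an octahedron, a pyramid over a parallelogram, a triangular prism or a parallelepiped (a \emph{cube} for short), and that its subcells are the faces of this polytope. If a dual 3-cell has the form $E+\{0,t\}$, we call $\pm t$ a \emph{direction} of the cell. A prism has one direction and a cube has three.

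The conjecture is known for $d\le4$ \cite{Del}, for $d=5$ \cite{Gar} and for zonotopes \cite{Erd}, and it is preserved by adding a segment \cite{Mag}. Zhitomirskii \cite{Zhit}, extending the work of Voronoi, proved it for tilings without dual parallelograms. Ordine \cite{Ord} proved it for $3$-irreducible tilings, which are those without dual prisms and cubes.

Garber, Gavrilyuk and Magazinov \cite{GGM} found a global condition. Delete from $\partial P$ all closed non-primitive $(d-2)$-faces and identify opposite points. The result is the \emph{$\pi$-surface} $P_\pi$. By \cite[Thm.~4.6]{GGM}, the conjecture holds for $P$ if $H_1(P_\pi,\Q)$ is generated by \emph{half-belt cycles}, which run along a belt of six facets from a facet to the opposite one. Dutour Sikiri\'c, Garber and Magazinov \cite[Thm.~3.7]{DGM} gave a condition, in terms of the Venkov complex, that covers both this theorem and Ordine's. It amounts to allowing also the \emph{Ordine cycles}: for a dual pyramid with apex $0$ and consecutive base vertices $a,b,c$, such a cycle visits the facets $P\cap P_a$, $P\cap P_b$ and $P\cap P_{b-c}$.

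We will show that only very special non-primitive faces have to be deleted.

\begin{defin}\label{essential}
A \emph{closed surface} is a non-zero real combination of oriented dual parallelograms whose boundary is zero. Let $G$ be a non-primitive $(d-2)$-face. We call $G$ \emph{crossed} if $D(G)$ lies in two dual prisms with different directions. We call $G$ \emph{essential} if it is crossed and $D(G)$ occurs in a closed surface that is contained in a single dual $5$-cell.
\end{defin}

\begin{defin}
Two non-primitive $(d-2)$-faces are \emph{neighbors} if they differ by a lattice translation or share a $(d-3)$-face. A non-primitive face is \emph{wild} if a chain of neighbors joins it to an essential face, and \emph{tame} otherwise. Deleting from $\partial P$ only the closed wild faces and identifying opposite points, we obtain the \emph{$\tau$-surface} $P_\tau\supset P_\pi$.
\end{defin}

Our main result (Theorem \ref{main}) says that an irreducible $P$ satisfies the conjecture if every cycle of $P_\pi$ is homologous \emph{in $P_\tau$} to a rational combination of half-belt and Ordine cycles. This contains the theorems of \cite{GGM} and \cite{DGM}. If there are no essential faces, then $P_\tau=\R\mathbb P^{d-1}$ and the homological hypothesis is void (Theorem \ref{noess}). So the conjecture holds if no dual $5$-cell contains a closed surface, if the belts of length four form a forest, or if there are no dual prisms (Corollary \ref{cases}). We also prove, with no hypothesis on $P$, that a canonical scaling exists around every face of codimension $4$ (Theorem \ref{codim4}). The corresponding fact in codimension $3$ is the local ingredient of \cite{GGM}. We do not prove the full conjecture; see Section \ref{last}.

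The idea of comparing the scalings that two dual 3-cells induce on a common parallelogram, and of examining the disagreements tile by tile inside a dual 4-cell, is due to Ordine \cite{Ord}. He carried it out for $3$-irreducible tilings. In Section \ref{four} we turn the disagreements into a linear relation and describe all such relations. In Section \ref{global} we divide the remaining problem between flat pieces of the tiling, which we call walls, and use induction on the dimension of a wall.

\section{Canonical scaling and walls of a tiling}

A \emph{canonical scaling} assigns positive weights to the facets of $\T$ so that, around each $(d-2)$-face, the weighted and coherently oriented unit normals sum to zero. At a primitive face this prescribes the quotients of the three weights, which are the values of the \emph{gain function}. At a non-primitive face it says that opposite facets have equal weights. We use the following facts.
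\begin{itemize}
\item The conjecture holds for $P$ if the product of gains along every generic cycle of $P_\pi$ is $1$ \cite[Lemma 2.6]{GGM}.
\item This product is $1$ for half-belt and Ordine cycles \cite[Lemma 4.5]{GGM}, \cite[Sect.~2]{DGM}.
\item The facets containing a given $(d-3)$-face have a canonical scaling. For a dual tetrahedron, octahedron or pyramid, take the jumps of the gradients of the functions in \cite[Lemma 3.7]{GGM}. For a prism or a cube the claim is immediate.
\end{itemize}

We often use the following form of simple connectivity, as in \cite{Vor,RR}, and refer to it as \emph{integration}. Let increments be attached to the co-oriented codimension one faces of a locally finite polyhedral complex in a Euclidean space or in a sphere of dimension at least $2$. If they sum to zero around each face of codimension two, then they are the jumps of a function. This function is unique up to a constant, and it is locally constant outside the closed faces with non-zero increments.

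A vector $t\in\Lambda$ is a \emph{facet vector} if $F_t=P\cap P_t$ is a facet. Let $n_t$ be the linear form equal to $1/2$ on $F_t$. Then $n_t(t)=1$, and $|n_t|\le1/2$ on $P$. We write $\lin F$ for the linear space parallel to a face $F$.

\begin{lem}\label{mid}
Let $F$ be a face of $\T$, let $x\in F$ and $\lambda,\mu\in D(F)$.
\begin{enumerate}
\item[(a)] The midpoint $(\lambda+\mu)/2$ lies in the relative interior of the face $P_\lambda\cap P_\mu$. The dual cell of this face is symmetric about the midpoint and is contained in $D(F)$.
\item[(b)] Both points $\lambda\pm(\mu-x)$ belong to $P_\lambda$.
\item[(c)] If $u\ne\pm t$ are facet vectors, then $|n_t(u)|<1$. If $u,v\ne\pm t$ are the edge vectors of a dual parallelogram, then $|n_t(u+v)|<1$.
\end{enumerate}
\end{lem}

\begin{rem}
The faces in (a) are the standard faces of Dolbilin \cite{Dol}.
\end{rem}

\begin{proof}
The reflection in the midpoint preserves $\T$ and $P_\lambda\cap P_\mu$, which gives (a). Part (b) holds because $x-\mu\in P=-P$. If $P$ meets $P_w$ and $n_t(w)=\pm1$, then $P\cap P_w\subset F_{\pm t}$ by (a). This gives (c).
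\end{proof}

\begin{defin}
A set $I$ of facet vectors is \emph{cubical} if $n_s(t)=0$ for all distinct $s,t\in I$ and the face $Q_I=P\cap\bigcap_{t\in I}F_t$ has codimension $|I|$.
\end{defin}

The empty set and all one-element sets are cubical. The two edge vectors of a dual parallelogram form a cubical set, since $P$ projects along the corresponding face onto a parallelogram and the centers of the four facets of the belt go to the midpoints of its sides. For a cubical $I$ put
\[
V_I=\bigcap_{t\in I}\ker n_t,\qquad \Lambda_I=\Lambda\cap V_I,\qquad c_I=\frac12\sum_{t\in I}t,\qquad A_I=c_I+V_I,\qquad \square_I=\sum_{t\in I}\{0,t\}.
\]
Let $p=p_I$ be the projection onto $V_I$ along the span of $I$. We abbreviate $I\cup\{t\}$ to $I+t$.

If $x\in Q_I$ and $t\in I$, then $x-t$ lies in $P$, hence in $F_s$ for the other $s\in I$. Repeating this, we get $Q_I-\square_I\subset P$ and $Q_I=P\cap P_{2c_I}$. So $K_I=Q_I-c_I$ is a full-dimensional polytope in $V_I$, symmetric about $0$, and $P$ contains the \emph{box}
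\[
K_I+\sum_{t\in I}\left[-\tfrac t2,\tfrac t2\right].
\]
It follows that subsets of $I$ are cubical. The translates of the box by the lattice $\Z I$ fill the cylinder $p^{-1}(K_I)$, so no other tile enters the interior of this cylinder. We have proved the following.

\begin{lem}\label{shadow}
If $\mu\in\Lambda\setminus\Z I$, then $p(P_\mu)\cap\inter K_I=\emptyset$. In particular, $D(Q_I)=\square_I$, and the translates of $K_I$ by $p(\Lambda)$ form a packing of $V_I$.
\end{lem}

Let a tile $P_\mu$ contain a point $x\in A_I$. Then $n_t(\mu)\in[0,1]$ for $t\in I$, and
\begin{equation}\label{flip}
n_t(\mu)=0\ \Rightarrow\ x\in P_{\mu+t},\qquad n_t(\mu)=1\ \Rightarrow\ x\in P_{\mu-t}.
\end{equation}
We call $\mu$ and $P_\mu$ \emph{fractional} if $0<n_t(\mu)<1$ for some $t\in I$. Otherwise $P_\mu\cap A_I=Q_I+\lambda$ with $\lambda=p(\mu)\in\Lambda_I$.

\begin{defin}
The \emph{wall} $X_I\subset A_I$ is the subcomplex of $\T$ formed by the polytopes $Q_I+\lambda$, $\lambda\in\Lambda_I$, and their faces. The \emph{rank} of a face of $X_I$ is its codimension in $A_I$. Faces of ranks $1$ and $2$ are the \emph{facets} and \emph{ridges} of the wall. A face of $X_I$, or a point of $A_I$, is \emph{outer} if it lies in a fractional tile, and \emph{inner} otherwise.
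\end{defin}

Thus $X_\emptyset=\T$, and all its faces are inner. We identify $A_I$ with $V_I$ by means of $p$. The inner points form an open set covered by the wall. By Lemma \ref{shadow}, the projection of a fractional tile contains no inner point.

Let $x$ be a relative interior point of an inner face $F$ of rank $r$, and put $E=D(F)\cap V_I$. By \eqref{flip}, $D(F)=E+\square_I$. The polytopes $K_I+\lambda$, $\lambda\in E$, cover a neighborhood of $p(x)$ in $V_I$, so their boxes cover a neighborhood of $p(x)$ in $\R^d$. Hence $E$ is a dual $r$-cell of $\T$, and the polytopes of the wall meet at $F$ as the tiles meet at $p(x)$. We call $E$ the \emph{type} of $F$.

In particular, an inner facet separates $Q_I+\lambda$ from $Q_I+\lambda+s$, where $I+s$ is cubical; we call $\pm s$ its \emph{vector}. An outer facet belongs to one polytope of the wall only. The type of an inner ridge is a triangle or a parallelogram. In the second case we call the ridge a \emph{square}; it is a translate of $Q_{I+s+t}$ for a cubical set $I+s+t$.

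Let $R$ be any face of $X_I$ and $x$ a relative interior point of it. The \emph{link} of $R$ is the sphere of directions at $p(x)$ in $V_I/\lin R$. For $\mu\in D(R)$, let $S_\mu$ be the part of the link cut out by $p(P_\mu)$. The outer part of the link is the union of the connected sets $S_\mu$ with $\mu$ fractional.

\begin{lem}\label{holes}
Let $\mu,\nu\in D(R)$ with $\mu$ fractional. If $\nu$ is not fractional, then $S_\mu$ meets $S_\nu$. If the outer part of the link is disconnected, then $R$ is preserved by a central symmetry of $\T$, and the outer part has two components, which this symmetry exchanges.
\end{lem}

\begin{proof}
Put $w=\mu+\nu-2x$. Since $x+w/2\in P_\mu\cap P_\nu$, the sets $S_\mu$ and $S_\nu$ meet unless $p(w)\in\lin R$.

Assume that $p(w)\in\lin R$. For small $\varepsilon>0$ the point $x'=x+\varepsilon\sum_{t\in I}n_t(w)t$ lies in $P_\mu\cap P_\nu$. It also lies in the box of a tile $P_\kappa$ with $\kappa\in\square_I$. If $n_t(w)\ne0$, then $x'$ is interior to a chord of this box that is a translate of $[0,t]$. As $\T$ is face-to-face, $P_\mu$ and $P_\nu$ contain the whole chord, so $n_t(\mu)=n_t(\nu)=n_t(\kappa)\in\{0,1\}$. If $n_t(w)=0$, then $n_t(\mu)+n_t(\nu)=1$. Therefore $\nu$ is fractional.

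Applying \eqref{flip} to $\nu$ for each $t$ with $n_t(w)\neq0$, we find $\nu'\in D(R)$ with $\mu+\nu'-2x\in\lin R$. Then $(\mu+\nu')/2\in R$, and $R=P_\mu\cap P_{\nu'}$ is symmetric by Lemma \ref{mid}(a). Finally, every $S_\nu$ that misses $S_\mu$ contains the direction of $p(\nu-x)$, which is opposite to the direction of $p(\mu-x)\in S_\mu$. The last claim follows.
\end{proof}

Let $\Gamma_I$ be the group of translations and central symmetries of $\T$ that preserve $A_I$. Two inner facets are $\Gamma_I$-equivalent exactly when they have the same vector. The words \emph{invariant} and \emph{equivariant} refer to this group.

\begin{defin}
A \emph{system} on $X_I$ has one real unknown for each inner facet and an invariant family of equations of the following kind.
\begin{itemize}
\item At a triangular inner ridge, the three unknowns are prescribed up to a common additive constant.
\item At a square, the unknowns of opposite facets are equal.
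\item At an outer ridge, the unknown of each inner facet containing it is prescribed.
\end{itemize}
A \emph{local solution} at a face $F$ gives values to the inner facets containing $F$ and satisfies the equations at the ridges containing $F$. The system is \emph{consistent} if it has a local solution at every face of rank $3$.
\end{defin}

The equations for the logarithms of the weights in a canonical scaling form a consistent system on $X_\emptyset$.

\section{Dual 4-cells and local consistency}\label{four}

Fix a consistent system on $X_I$. A face $H$ of rank $3$ is \emph{split} if it is inner and its type is a prism or a cube. The directions of the type are called the directions of $H$; other faces have no directions. If $t$ is a direction of $H$, a local solution at $H$ may be changed by a constant on the facets with vector $t$. Any two local solutions at a split face differ by such changes and an overall constant. At an inner face whose type is a pyramid, the local solution is unique up to a constant.

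For every face $H$ of rank $3$ choose a local solution $f_H$. We make the choice equivariant by averaging over the stabilizer of $H$, which has order at most $2$.

\begin{defin}
A \emph{ratio} assigns to a square with vectors $s,t$ a number $\rho(s,t)=-\rho(t,s)$. A local solution $f$ induces the ratio $f(s)-f(t)$, where $f(s)$ is its value on the two facets with vector $s$ that contain the square. Let $\rho_H$ be the ratio induced by $f_H$. If $H$ is split, a ratio is \emph{admissible at $H$} when, on the squares containing $H$, it is induced by some local solution at $H$. If $H$ is not split, we require it to equal $\rho_H$ on these squares.
\end{defin}

\begin{lem}\label{local}
For every face $R$ of rank $4$ there is a ratio $\rho_R$ on the squares containing $R$ that is admissible at all faces of rank $3$ containing $R$. The ratios $\rho_R$ can be chosen equivariantly.
\end{lem}

The proof rests on a description of the linear relations between parallelograms. Put $D=D(R)$ and $E=D\cap V_I$. We identify the squares containing $R$ with their types, that is, with the sets
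\[
(\lambda;u,v)=\{\lambda,\lambda+u,\lambda+v,\lambda+u+v\}\subset E
\]
for which $I+u+v$ is cubical. Such a square defines, up to sign, the element
\[
r(\lambda;u,v)=[\lambda]-[\lambda+u]-[\lambda+v]+[\lambda+u+v]\in\R^E.
\]
A \emph{relation} is a choice of a multiple of this element for each square, with total sum zero. A relation is a \emph{tube} if all squares occurring in it have a common edge vector.

\begin{lem}\label{tubes}
Every relation is a sum of tubes.
\end{lem}

\begin{proof}
Fix a square, which after a translation is $\Pi=(0;s,t)$, and put $J=I+s+t$. The forms $n_s$ and $n_t$ take values in $[0,1]$ on $D$. Denote by a bar the projection of $\R^d$ along $\lin R$ and the span of $J$. Its image is a plane. Let $x$ be a relative interior point of $R$, and let $Y$ be the image of $D\setminus\square_J$.

For $\mu\in D\setminus\square_J$, Lemma \ref{shadow} gives a hyperplane in $V_J$ that separates $p_J(P_\mu)$ from $K_J$. It contains $p_J(R)$ and misses $0$. So there is a linear form $\varphi$ on the plane with $\varphi(\bar x)=1$ and $\varphi\ge1$ on the image of $P_\mu$. Choose one such form $\varphi_a$ for each $a=\bar\mu\in Y$. By Lemma \ref{mid}(b),
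\begin{equation}\label{ineq}
\varphi_a(b)\le\varphi_a(a),\qquad \varphi_a(a+b)>0\qquad\text{for all }a\in Y,\ b\in Y\cup\{0\}.
\end{equation}
In particular $0\notin Y$. All the forms $\varphi_a$ lie on the affine line $\{\varphi:\varphi(\bar x)=1\}$.

\medskip
\noindent{\bf Step 1.} \emph{If $b,c,e\in Y$ and $b+c\in Y$, then $b+c+e\notin Y$.}

Suppose the contrary. By \eqref{ineq}, all forms on the segment $[\varphi_b,\varphi_c]$ are positive at $b+c$, while $\varphi_e(b+c)\le0$. So $\varphi_e$ lies outside this segment, and we may assume that $\varphi_c$ is between $\varphi_b$ and $\varphi_e$. Both $\varphi_b$ and $\varphi_e$ are positive at $b+e$. Hence $\varphi_c(b+c+e)>\varphi_c(c)$, contrary to \eqref{ineq}.

\medskip
\noindent{\bf Step 2.} \emph{Let $a+b=c+e$ with $a,b,c,e\in Y$ and $\{a,b\}\ne\{c,e\}$. Then the four points are collinear and $a+b\notin Y$.}

The vectors $y=c-a=b-e$ and $y'=e-a=b-c$ are non-zero. For $\varphi=\varphi_a,\varphi_b,\varphi_c,\varphi_e$, the pair $(\varphi(y),\varphi(y'))$ lies in the closed quadrant $(-,-)$, $(+,+)$, $(+,-)$, $(-,+)$ respectively. If $y$ and $y'$ were independent, these four pairs would lie on a line missing the origin. But such a line misses a closed quadrant. So $y'=\kappa y$. If $\kappa>0$, then $\varphi_c(y)=0$ and $\varphi_c(c+e)=2\varphi_c(c)$. If $\kappa<0$, then $\varphi_a(y)=0$ and $\varphi_a(a+b)=2\varphi_a(a)$. In both cases \eqref{ineq} shows that $a+b\notin Y$.

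\medskip
\noindent{\bf Step 3.} \emph{If $\mu,\nu\in D$ and $\bar\mu=\bar\nu$, then $\mu-\nu\in\Z J$. If a square has edge vectors $u,v$ with $\bar u,\bar v$ dependent, then one of them is $\pm s$ or $\pm t$.}

Let $y\in P$ and $\bar y=0$. The point $y'=\sum_{q\in J}n_q(y)q$ lies in the box of $J$, so $y'\in P$. Also $y-y'\in\lin R$ and $p_J(y')=0$. If $y$ lies in a face $P\cap P_w$ that contains a translate of $R$, then $y'$ lies in this face too, and $w\in\Z J$ by Lemma \ref{shadow}.

For the first claim take $w=\mu-\nu$ and $y=w/2$. For the second, we may assume that $\bar u+\beta\bar v=0$ with $|\beta|\le1$. Take $w=u$ and $y=(u+\beta v)/2\in F_u$. Then $u\in\Z J\cap V_I=\Z s+\Z t$, and Lemma \ref{mid}(c) applies.

\medskip
Call a square \emph{parallel} if it has an edge vector $\pm s$ or $\pm t$, and \emph{transversal} otherwise. By Steps 2 and 3, a transversal square has a vertex $\lambda\in\Pi$. We write it as $(\lambda;u,v)$, and then $\bar u,\bar v,\bar u+\bar v\in Y$.

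\medskip
\noindent{\bf Step 4.} \emph{If two transversal squares $(\lambda;u,v)$ and $(\lambda';u',v')$ have the same projection, then $r(\lambda;u,v)$ can be replaced by $r(\lambda';u',v')$ and terms of parallel squares by adding tubes.}

Let $\bar u=\bar u'$ and $\bar v=\bar v'$. By Step 3, $u'-u$ and $v'-v$ lie in $\Z s+\Z t$. For $q\in\{s,t\}$, Lemma \ref{mid}(c) gives $n_q(u)\in[0,1)$ if $n_q(\lambda)=0$, and $n_q(u)\in(-1,0]$ if $n_q(\lambda)=1$. The same holds for the other three vectors. So the squares coincide if $\lambda=\lambda'$. Otherwise we may assume by symmetry that $n_s(\lambda)=0$ and $n_s(\lambda')=1$. It is enough to move the first square to the vertex $\lambda+s$, and then to repeat the argument with $t$ if necessary.

Put $\alpha=n_s(u)$ and $\beta=n_s(v)$. By Lemma \ref{mid}(c), $\alpha+\beta<1$. If both numbers were positive, we would have $n_s(\lambda'+u'+v')=\alpha+\beta-1<0$. So we may assume that $\alpha=0$. Put $v_1=v$ if $\beta=0$, and $v_1=v-s$ otherwise. By \eqref{flip}, the parallelograms
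\[
\Pi_0=(\lambda;s,u),\qquad \Pi_1=(\lambda+s;u,v_1)
\]
lie in $E$. We show that they are squares. Let $m$ be the center of $\Pi_i+\square_I$. By Lemma \ref{mid}(a), the centers of the tiles containing $m$ form a subset of $D$ that contains $\Pi_i+\square_I$ and splits into pairs $\nu,\nu'$ with $\nu+\nu'=2m$. It suffices to show that each pair lies in $\Pi_i+\square_I$. Indeed, $m$ then lies in an inner face of type $\Pi_i$. The diagonals of $\Pi_i$ are not facet vectors, since they have a common midpoint, so this face has rank $2$.

For $\Pi_0$ we have $\bar\nu+\bar\nu'=\bar u$. By Step 1, $\bar u$ is not a sum of two points of $Y$, so we may assume that $\nu\in\square_J$. The number $n_t(\nu)+n_t(\nu')=2n_t(\lambda)+n_t(u)$ is less than $1$ if $n_t(\lambda)=0$, and greater than $1$ if $n_t(\lambda)=1$. Hence $n_t(\nu)=n_t(\lambda)$ and $\nu\in\{\lambda,\lambda+s\}+\square_I$.

For $\Pi_1$ we have $\bar\nu+\bar\nu'=\bar u+\bar v$. By Steps 2 and 3, $\nu-\nu_0\in\Z J$ for a vertex $\nu_0$ of $\Pi_1$. Suppose that $n_q(\nu)\ne n_q(\nu_0)$ for some $q\in\{s,t\}$. The values of $n_q$ at $\nu$, $\nu_0$ and their reflections in $m$ lie in $[0,1]$, so this forces $2n_q(m)=1$. However, $2n_t(m)=2n_t(\lambda)+n_t(u+v)\ne1$ by Lemma \ref{mid}(c), and $2n_s(m)>1$. Hence $\nu\in\nu_0+\square_I$.

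The squares $(\lambda;u,v)$, $\Pi_0$, $\Pi_1$, together with $\Pi_0+v$ when $\beta=0$, carry a tube with edge vector $u$. It makes the required replacement.

\medskip
\noindent{\bf Step 5.} Take any relation and project it to the plane. The parallel squares contribute zero, and a transversal square contributes a multiple of $[0]-[\bar u]-[\bar v]+[\bar u+\bar v]$. By Steps 1 and 2, the point $\bar u+\bar v$ occurs only in the contributions of squares with this same projection. So the coefficients of these squares add up to zero. By Step 4 we may assume that the relation contains parallel squares only.

Write it as $\sigma_s+\sigma_t$, where the squares in $\sigma_q$ have the edge vector $q$. Let $w\in\R^E$ be the sum of the terms of $\sigma_s$. It is a combination of differences $[\lambda]-[\lambda+s]$. Since the terms of $\sigma_t$ sum to $-w$, it is also a combination of differences $[\lambda]-[\lambda+t]$. As $n_s$ and $n_t$ take values in $[0,1]$ on $E$, it follows that $w$ is the sum of a combination $\tau$ of terms $r(\lambda;s,t)$, taken over translates of $\Pi$ in $E$. Then $\sigma_s-\tau$ and $\sigma_t+\tau$ are tubes.
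\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Orient the link of $R$, which is a $3$-sphere. Each $\lambda\in E$ gives a $3$-polytope $C_\lambda$ in it, with oriented boundary. The vertices of $C_\lambda$ are faces $H$ of rank $3$, and its edges are ridges. Extend each $f_H$ by zero to the outer facets.

For each end $H$ of an edge of $C_\lambda$, take the increment of $f_H$ across this edge along a positively oriented circuit around $H$ in $\partial C_\lambda$. Call the sum of the two increments the \emph{defect} of the edge. The defects of all edges of $C_\lambda$ add up to zero. An edge that is not a square has defect zero, because the system prescribes the difference across it. The defects of a square in its four polytopes agree up to sign, and the signs alternate, since adjacent polytopes induce opposite orientations on their common facet. So the defects form a relation $\sigma$. It vanishes exactly when, for each square, the two local solutions at its ends induce the same ratio.

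Let $H$ be split with direction $t$. Adding a constant to $f_H$ on the facets with vector $t$ changes $\sigma$ by an arbitrary multiple of the tube formed by the three or four squares at $H$ with edge vector $t$. Call these tubes \emph{elementary}. It suffices to prove that $\sigma$ is a combination of elementary tubes.

Fix an edge vector $t$ of a square. After a translation, $R$ is a face of rank $3$ of the wall $X_{I+t}$, and its link there is a $2$-sphere. The squares with edge vector $t$ are the inner facets of this wall at $R$, and the split faces with direction $t$ are its inner ridges. A tube with edge vector $t$ is the same as a cycle in the adjacency graph of the polytopes of this wall at $R$: an oriented edge from $\lambda$ to $\lambda+u$ corresponds to $r(\lambda;u,t)$. The space of such tubes modulo the elementary ones is therefore the first homology group of the inner part of the $2$-sphere.

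By Lemma \ref{holes} and Alexander duality, this group is zero unless $R$ is preserved by a central symmetry $\iota$ of $\T$. If there is no such symmetry, Lemma \ref{tubes} finishes the argument. If $\iota$ exists and the group is not zero, then it is generated by a cycle separating two antipodal components. The antipodal map exchanges these components and reverses the orientation of the $2$-sphere, so it preserves the class of the cycle. But $\iota$ reverses $t$, so it negates the class of the corresponding tube. By Lemma \ref{tubes}, $\iota$ acts as $-1$ on the space of all relations modulo elementary tubes. On the other hand, $\iota\sigma=\sigma$, because the $f_H$ are equivariant and $\iota$ preserves the orientation of the $3$-sphere. So the class of $\sigma$ is zero.

The ratios with the required property form an affine space, so averaging gives an equivariant choice.
\end{proof}

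\begin{thm}\label{codim4}
For every parallelohedron, the facets of $\T$ containing a given face of codimension $4$ have a canonical scaling.
\end{thm}

\begin{proof}
Apply Lemma \ref{local} with $I=\emptyset$. On $\partial C_\lambda$, the logarithms of the gains and the ratio $\rho_R$ sum to zero around each vertex. So they integrate to a function $h_\lambda$ on the facets of $C_\lambda$. The differences $h_\lambda-h_\mu$ on common facets sum to zero around each ridge. Integrating them on the $3$-sphere, we find constants whose addition makes all $h_\lambda$ agree. The resulting function is the logarithm of a canonical scaling.
\end{proof}

\section{Voronoi's conjecture and the $\tau$-surface}\label{global}

Until Theorem \ref{noess}, $P$ is irreducible and $d\ge5$. The first two lemmas concern a single wall.

\begin{lem}\label{reach}
Let $I\ne\emptyset$.
\begin{enumerate}
\item[(a)] A system on $X_I$ has at most one local solution at an outer face of rank $3$.
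\item[(b)] Join the vectors of two inner facets of $X_I$ if the facets share a triangular inner ridge. Then each connected class of vectors contains the vector of an inner facet that has an outer ridge.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that two local solutions differ on a non-empty set $\mathcal S$ of facets. In the link, these facets have inner ridges only. The set $\mathcal S$ contains all or none of the facets at a triangular ridge, and both or none of two opposite facets at a square. To the crossing of a facet of $\mathcal S$ from $K_I+\lambda$ to $K_I+\lambda+s$ assign the increment $s$. These increments integrate to a vector function $\Psi$ on the link.

Let $\mu$ be a fractional point of the dual cell, and let $K_I+\lambda$ be any polytope of the wall at the face. The jumps of $\Psi$ avoid $S_\mu$, and by Lemma \ref{shadow} they avoid the interior of $S_\lambda$. By Lemma \ref{holes}, $S_\lambda$ meets $S_\mu$. So $\Psi$ has the same value on all polytopes $K_I+\lambda$, a contradiction.

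(b) Let $L$ be the lattice generated by the vectors of the inner facets, and put $X=K_I+L$. If $K_I$ had no outer facet, then $X=V_I$ and $P$ would be its box, hence reducible. So there is a fractional $\mu$, and by Lemma \ref{shadow} the set $\inter X+p(\mu)$ misses $X$.

Suppose that a class violates the claim. Using the facets of $X$ with vectors in this class, we define as in (a) a function $\Psi$, this time on $V_I$. For $s$ in the class, $\Psi(y+s)-\Psi(y)$ has no jumps, so it equals $s$ everywhere. But the segment from $p(\mu)$ to $p(\mu)+s$ lies in $\inter X+p(\mu)$ and meets no jump.
\end{proof}

\begin{lem}\label{glue}
Let $I\ne\emptyset$. A consistent system on $X_I$ has an invariant solution if $\dim V_I\le2$, and also if some invariant ratio is admissible at all faces of rank $3$.
\end{lem}

\begin{proof}
If $\dim V_I\le1$, there are no equations. If $\dim V_I=2$, choose local solutions at the ridges equivariantly. The two ends of an inner facet are exchanged by an element of $\Gamma_I$, so they give the facet the same value.

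Let $\dim V_I\ge3$. Define the increment across a ridge of $K_I$ by the given ratio if the ridge is a square, and by the system otherwise, counting the value on an outer facet as zero. These increments integrate on $\partial K_I$ to a function $h$ on the facets. The difference $h(-\Phi)-h(\Phi)$ does not depend on the facet $\Phi$, so it is zero. Hence $h$ extends to an invariant function on all facets of $X_I$, and it satisfies the equations at the inner ridges.

Around an outer ridge, the polytopes of the wall form chains, each beginning and ending with an outer facet. Along such a chain, $h$ differs from the prescribed values by a constant, and this constant is the value of $h$ on both end facets. So it suffices to show that $h$ is constant on the outer facets of $K_I$; we can then subtract this constant.

Let $L$ and $X$ be as in the previous proof. To leaving $X$ through an outer facet $\Phi$ assign the increment $h(\Phi)$. By the last paragraph, these increments integrate to a function $\Psi$ on $V_I$. We normalize it to vanish inside $K_I$, and hence inside $X$. Then $\Psi$ is even, $L$-periodic and locally constant outside $X$. For a non-zero element $a$ of the group $M=p(\Lambda)/L$, let $\psi(a)$ be the value of $\Psi$ inside $X+a$.

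Call distinct $a,b\in M$ adjacent if some segment joins the interiors of $X+a$ and $X+b$ and meets no other translate $X+c$, $c\in M$. Generic segments show that this graph is connected, and it is invariant under translations of $M$. The function $\psi$ is even and takes equal values at adjacent non-zero elements. Every non-zero element is joined to a neighbor of $0$ by a path avoiding $0$. If $a$ and $b$ are neighbors of $0$, then either $b=-a$, or the non-zero element $a+b$ is adjacent to both. So $\psi$ is constant.

Finally, a generic point just outside an outer facet $\Phi$ of $K_I$ lies in the interior of $p(P_\mu)$ for a fractional $\mu$. This interior is convex, misses $X$ and contains $p(\mu)$. So $h(\Phi)$ equals the constant value of $\psi$.
\end{proof}

We now construct the ratio. If a cubical set has at least two elements, all its pairs define non-primitive $(d-2)$-faces of $\T$ that are joined by chains of neighbors. We call the set tame or wild accordingly. A square of $X_I$ with vectors $s,t$ is tame or wild together with $I+s+t$. For $I\ne\emptyset$, an inner facet with vector $s$ is tame or wild together with $I+s$. The three facets at a triangular inner ridge have the same status, and so do all the squares at a split face.

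The boundary of a dual cube is a closed surface, and it lies in a dual $5$-cell. Therefore
\begin{equation}\label{cube}
\text{a tame parallelogram that is a face of a dual cube is not crossed.}
\end{equation}

Given a consistent system on $X_I$, we have a ratio $\rho_F$ for each face $F$ of rank $3$ or $4$. The next lemma divides these numbers between the two walls that pass through a square.

\begin{lem}\label{split}
For each tame square $G$ of $X_I$ with vectors $s,t$, there are functions $a_G^s$ and $a_G^t$ on the faces of ranks $3$ and $4$ contained in $G$, depending equivariantly on $G$, with the following properties.
\begin{enumerate}
\item[(i)] $a^t_G(F)-a^s_G(F)=\rho_F(s,t)$.
\item[(ii)] If $R\subset H$ have ranks $4$ and $3$, and $q\in\{s,t\}$ is not a direction of $H$, then $a^q_G(R)=a^q_G(H)$.
\item[(iii)] If $G,G'$ are opposite squares at a split face $H$ whose type is a cube, then $a^q_G=a^q_{G'}$ on the faces of $H$.
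\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that the parallelogram with edge vectors $s,t$ is not crossed. Then one of the two vectors, say $t$, is a direction of every split face in $G$. We make the same choice for all squares with these vectors, and put $a^t_G(F)=\rho_F(s,t)$ and $a^s_G=0$. All three properties follow from admissibility.

Now let the parallelogram be crossed. By \eqref{cube}, $I=\emptyset$ and no facet of $G$ is dual to a cube, so (iii) is void. For a facet $H$ of $G$ and a facet $R$ of $H$ put
\[
\delta(R,H)=\begin{cases}\rho_R(s,t)-\rho_H(s,t)&\text{if $t$ is a direction of $H$,}\\ 0&\text{otherwise.}\end{cases}
\]
We look for a function with $a^t_G(R)-a^t_G(H)=\delta(R,H)$. Then (i) defines $a^s_G$, and (ii) holds for both functions. To the passage from $H$ to an adjacent facet $H'$ of $G$ through $R$ assign the increment $\delta(R,H)-\delta(R,H')$. Since $\dim G\ge3$, we can integrate on $\partial G$ once we know that these increments sum to zero around every $(d-5)$-face $N\subset G$.

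The link of $N$ is a $4$-sphere. Its vertices, edges, polygons and $3$-cells are the faces of $\T$ of codimensions $4$, $3$, $2$ and $1$ that contain $N$. Let $H$ be a split edge, oriented from $R$ to $R'$. The ratios $\rho_{R'}$ and $\rho_R$ are induced by two local solutions at $H$. After adding a constant, we may assume that their difference equals a number $j_q(H)$ on the facets with vector $q$, for each direction $q$ of $H$, and vanishes on the other facets. Put $j_q(H)=0$ whenever $q$ is not a direction of $H$, in particular on all non-split edges. Then, for every edge $H$ from $R$ to $R'$ and every square with vectors $u,v$ containing it,
\begin{equation}\label{jump}
\rho_{R'}(u,v)-\rho_R(u,v)=j_u(H)-j_v(H).
\end{equation}

Sum \eqref{jump} around the oriented polygon of such a square $G'$. The left side cancels, so we may define
\[
m(G')=\sum_{H\subset\partial G'}j_u(H)=\sum_{H\subset\partial G'}j_v(H).
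\]
Put $m=0$ on the primitive polygons. Let $\Phi$ be a $3$-cell of the link, with vector $q$. The cochain $j_q$ vanishes on the edges of each primitive polygon of $\Phi$, because an edge vector of a triangle in a dual $3$-cell is not a direction of that cell. Hence the restriction of $m$ to $\partial\Phi$ is the coboundary of $j_q$, and $m(\partial\Phi)=0$. So $m$ is a cocycle on the link. Dually, it is a combination of parallelograms in $D(N)$ with zero boundary.

The face $G$ is crossed and not essential, so $m(G)=0$. By \eqref{jump}, the sum of our increments around $N$ is $-m(G)$. Thus $a^t_G$ exists. It is unique up to a constant, and so it is preserved by the central symmetry of $G$. We choose it for one square in each orbit and extend it equivariantly.
\end{proof}

For $I\ne\emptyset$, call a system on $X_I$ \emph{tame} if its equations on wild facets are homogeneous. No equation involves both tame and wild facets, so for such a system we take all $f_H$ equal to zero on wild facets. On $X_\emptyset$ we regard every system as tame.

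\begin{lem}\label{induction}
Let a tame consistent system on $X_I$ be given.
\begin{enumerate}
\item[(a)] There is an invariant ratio on the tame squares that is admissible, on these squares, at every face of rank $3$.
\item[(b)] If $I\ne\emptyset$, the system has an invariant solution.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\dim V_I$. Part (b) follows from (a) and Lemma \ref{glue}, if we extend the ratio by zero to the wild squares. For $\dim V_I\le2$ part (a) is void, so let $\dim V_I\ge3$.

Take the functions of Lemma \ref{split}, and put $a^q_G=0$ for wild squares $G$. Let $I+t$ be cubical. The inner facets of $X_{I+t}$ are squares $G$ of $X_I$, and its ridges are faces $H$ of rank $3$ in $X_I$. Such a ridge is inner in $X_{I+t}$ exactly when $t$ is a direction of $H$. Define a system on $X_{I+t}$ by prescribing the values $a^t_G(H)$ at each outer ridge $H$, and the same values up to a constant at each triangular inner ridge. This system is tame.

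It is also consistent, because $G\mapsto a^t_G(R)$ is a local solution at $R$. For outer ridges and squares this is (ii) and (iii). At a triangular ridge $H$ with tame facets, (i) and (ii) give
\[
a^t_G(R)-a^t_G(H)=\rho_R(s,t)-\rho_H(s,t),
\]
where $s,t$ are the vectors of $G$. By admissibility, the right side is the same for the three squares $G$ at $H$.

By induction the new system has an invariant solution. Denote its value on the facets with vector $s$ by $g^t(s)$. The walls for $t$ and $-t$ are translates of each other, and we take $g^{-t}=g^t$. On tame squares put
\[
\rho(s,t)=g^t(s)-g^s(t).
\]
If $H\subset G$ is not split, then $g^t(s)=a^t_G(H)$ and $g^s(t)=a^s_G(H)$, so $\rho(s,t)=\rho_H(s,t)$. If the type of $H$ is a prism with direction $t$, then $g^s(t)=a^s_G(H)$, while $g^t(s)-a^t_G(H)$ is the same for the three squares. So $\rho$ is admissible at $H$.

It remains to treat the cubes. For a tame cubical set $I+s+t+u$ we must show that
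\[
\theta(s,t,u)=\rho(s,t)+\rho(t,u)+\rho(u,s)=0.
\]
If $Q_{I+s+t+u}$ contains an inner face of $X_I$ whose type is the sum of a triangle and a parallelogram, name the three vectors so that $s$ is an edge vector of that triangle. Consider the class of $s$ in the wall $X_{I+t+u}$, in the sense of Lemma \ref{reach}(b). Since $\rho$ is admissible at prisms, $\theta(\,\cdot\,,t,u)$ is constant on this class. By that lemma we may replace $s$ by a vector of its class so that $Q_{I+s+t+u}$ contains an outer ridge $R$ of $X_{I+t+u}$. The face $R$ has rank $4$ in $X_I$. There are two cases.

\medskip
\noindent{\bf Case 1.} \emph{$R$ is outer in each of $X_{I+s}$, $X_{I+t}$, $X_{I+u}$.} By Lemma \ref{reach}(a), the solutions $g^s,g^t,g^u$ agree at $R$ with the local solutions $G\mapsto a^q_G(R)$. Hence $\rho=\rho_R$ on the three squares. As $\rho_R$ is admissible at $Q_{I+s+t+u}$, we get $\theta=0$.

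\medskip
\noindent{\bf Case 2.} \emph{$R$ is inner in $X_{I+q}$ for some $q\in\{s,t,u\}$.} Then $R$ is inner in $X_I$, of type $E'+\{0,q\}$, where $E'$ is a dual $3$-cell containing a parallelogram with the other two edge vectors $v,w$.

We claim that $E'$ is a pyramid. Since $R$ is outer in $X_{I+t+u}$, its type is not a sum of four segments, and it is not the sum of a parallelogram and a triangle with edge vector $s$. Suppose that it is the sum of a parallelogram and a triangle with edge vector $t$; the case of $u$ is the same. By our choice of $s$, there is then also a dual prism $T+\{0,t\}$ whose triangle $T$ has the edge vector $s$. So the parallelogram with vectors $s,t$ is crossed, contrary to \eqref{cube}.

Since $\rho$ is admissible at the four prisms over the triangles of $E'$, the function $\rho(\,\cdot\,,q)$ on the edge vectors of $E'$ is a local solution at the face $H$ of type $E'$. It differs from $f_H$ by a constant. Hence $\rho(v,q)-\rho(w,q)=\rho_H(v,w)=\rho(v,w)$, and $\theta=0$.
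\end{proof}

\begin{thm}\label{main}
Let $P$ be an irreducible parallelohedron of dimension $d\ge5$. If the image of $H_1(P_\pi,\Q)$ in $H_1(P_\tau,\Q)$ is generated by half-belt and Ordine cycles, then Voronoi's conjecture holds for $P$.
\end{thm}

\begin{proof}
Apply Lemma \ref{induction}(a) to the system for the logarithms of a canonical scaling. To the crossing of a primitive $(d-2)$-face of $P$ assign the logarithm of the gain. To the crossing of a tame face from $F_t$ to $F_s$ assign $\rho(s,t)$. These increments are preserved by the central symmetry of $P$. Around a $(d-3)$-face that lies in no wild face they are the differences of a local solution, so they sum to zero.

A generic homotopy of cycles in $P_\tau$ avoids the faces of dimension less than $d-3$. So, as in \cite[Lemma 4.1]{GGM}, summing the increments along generic cycles defines a homomorphism $H_1(P_\tau,\Q)\to\R$. On a cycle of $P_\pi$ its value is the logarithm of the product of gains. It vanishes on half-belt and Ordine cycles, hence on all cycles of $P_\pi$. Now \cite[Lemma 2.6]{GGM} applies.
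\end{proof}

\begin{thm}\label{noess}
Voronoi's conjecture holds for every parallelohedron whose tiling has no essential face.
\end{thm}

\begin{proof}
The dual cells of a direct summand of $P$ are dual cells of $P$, so the summands have no essential faces either. The conjecture passes from the summands to their direct sum. We may therefore assume that $P$ is irreducible and, by \cite{Del}, that $d\ge5$. Then $P_\tau=\R\mathbb P^{d-1}$, so $H_1(P_\tau,\Q)=0$ and Theorem \ref{main} applies.
\end{proof}

The \emph{blue Venkov graph} has the pairs $\pm t$ of facet vectors as vertices. Two pairs are joined if they are the edge vectors of a dual parallelogram, that is, if the four facets form a belt.

\begin{cor}\label{cases}
Voronoi's conjecture holds for $P$ in each of the following cases.
\begin{enumerate}
\item[(a)] No dual $5$-cell contains a closed surface.
\item[(b)] No edge of the blue Venkov graph that corresponds to a crossed face lies in a subgraph of minimum degree at least $2$. In particular, this is so if the graph is a forest.
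\item[(c)] There are no crossed faces. In particular, this is so if no dual $3$-cell is a prism.
\end{enumerate}
\end{cor}

\begin{proof}
In cases (a) and (c) there are no essential faces by definition. For (b), let $t$ be an edge vector occurring in a closed surface. The edges with vector $t$ cancel in the boundary, so the parallelograms with edge vector $t$ contain a closed strip. Such a strip cannot consist of translates of one parallelogram. Hence the parallelograms of a closed surface define a subgraph of minimum degree at least $2$.
\end{proof}

\section{An example and the remaining case}\label{last}

The hypothesis of Theorem \ref{noess} allows many crossed faces, and it allows reducible dual cells of arbitrarily large dimension.

\begin{exam}
Take a tree on $\{1,\dots,d\}$ that is not a star, and let $B$ be its complement, a connected graph. The Dirichlet--Voronoi polytope of $\Z^d$ for the form
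\[
\sum_i x_i^2+\sum_{ij\in B}(x_i-x_j)^2
\]
is an irreducible zonotope. Its dual cells are cut out by the hyperplanes on which one of the forms $x_i$ or $x_i-x_j$, $ij\in B$, takes an integer value \cite{Erd}.

A dual cell is a direct sum exactly when its non-constant coordinates induce a disconnected subgraph of $B$. Such a set of coordinates consists of a vertex $v$ of the tree and some of its neighbors. So a dual parallelogram has the edge vectors $e_v$ and $\sum_{i\in N}e_i$, where $N$ is a non-empty set of neighbors of $v$. A set $N$ with at least two elements determines $v$. Hence the blue Venkov graph is the given tree with additional leaves and isolated vertices, and Corollary \ref{cases}(b) applies.

Every edge of the tree that does not end in a leaf gives a crossed face. A vertex of degree $k$ gives a dual prism over a $k$-simplex, so the tiling is not $(k+1)$-irreducible in the sense of \cite{Ord}.
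\end{exam}

Essential faces do exist. For $d\ge5$, a dual cell that is the direct sum of two triangles contains a torus of nine crossed parallelograms, and a crossed parallelogram in a dual cube is essential as well. Thus Theorem \ref{noess} does not cover all parallelohedra, and we do not know whether the hypothesis of Theorem \ref{main} always holds. What we have shown is that an irreducible counterexample to Voronoi's conjecture must have an essential face, and that it must have a cycle with non-trivial gain that remains independent of the half-belt and Ordine cycles after all tame faces are put back.

\end{document}
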